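\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\mcd}{\mathrm{mcd}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ehr}{\mathrm{ehr}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\iZ}{\mathrm{int}_{\Z}}

\begin{document}

\title[Mixed degree zero without classification]{Mixed degree zero and mixed volume one:\\ a classification-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{mixed volume, mixed degree, hollow lattice polytopes}

\begin{abstract}
A theorem of Nill says that $n$ lattice polytopes in $\R^n$ have mixed volume one exactly when none of their non-empty Minkowski subsums has a lattice point in its relative interior. His proof uses the Esterov--Gusev classification of families of mixed volume one, and he asked for an argument that avoids it. We give such an argument. It is a short induction on the dimension, in which one projects along a single lattice segment.
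\end{abstract}

\maketitle

\section{Definitions and motivation}

\subsection{Introduction}
An $n$-dimensional lattice polytope $P$ has normalized volume one precisely when $nP$ has no interior lattice points, that is, when its degree is zero. In \cite{Nill}, Nill extended the degree to families of lattice polytopes and proved the mixed version of this fact: for a proper family of $n$ lattice polytopes in $\R^n$, mixed degree zero is equivalent to mixed volume one. The difficult half is to get from mixed volume one to mixed degree zero. Nill derived it from the classification theorem of Esterov and Gusev \cite{EG}, and posed the problem of proving it directly \cite[after Theorem~2.2]{Nill}.

This note solves that problem. We prove both halves of the theorem, using only the basic properties of the mixed volume and two classical facts on counting lattice points, namely polynomiality and reciprocity.

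\subsection{Basic definitions}
Let $n \ge 1$ and $[n] := \{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. By a {\em lattice polytope} we mean the convex hull $P$ of a non-empty finite subset of $\Z^n$. We write $\iZ(P)$ for the set of lattice points in the relative interior of $P$, and call $P$ {\em hollow} if this set is empty. A lattice point is its own relative interior, so it is not hollow. A {\em lattice projection} is a linear map $\pi\colon \R^n \to \R^{n-1}$ with $\pi(\Z^n) = \Z^{n-1}$.

\begin{definition}[\cite{Nill}]
Let $P_1,\ldots,P_n \subset \R^n$ be lattice polytopes.
\begin{itemize}
\item Their {\em subsums} are the Minkowski sums $P_I := \sum_{i\in I} P_i$ for $\emptyset \ne I \subseteq [n]$.
\item The family is {\em proper} if no $P_i$ is a point and $\dim(P_{[n]}) = n$.
\item The {\em mixed codegree} $\mcd(P_1,\ldots,P_n)$ is the least $|I|$ for which the subsum $P_I$ is not hollow, and is $n+1$ if all subsums are hollow.
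\item The {\em mixed degree} is $\md(P_1,\ldots,P_n) := \dim(P_{[n]}) + 1 - \mcd(P_1,\ldots,P_n)$.
\end{itemize}
\end{definition}

Thus a proper family has mixed degree zero if and only if all its subsums are hollow.

For $\lambda_1,\ldots,\lambda_n \ge 0$, the Euclidean volume $\vol_n(\lambda_1P_1+\cdots+\lambda_nP_n)$ is a homogeneous polynomial of degree $n$, the {\em volume polynomial}. Its coefficient at $\lambda_1\cdots\lambda_n$ is the {\em mixed volume} $\MV(P_1,\ldots,P_n)$. The mixed volume is symmetric, and in each argument it is translation invariant, Minkowski additive and monotone under inclusion \cite[Section~5.1]{Sch}. It does not change when one element of $\mathrm{GL}_n(\Z)$ is applied to all the $P_i$.

\subsection{Relation to earlier work}
Families of mixed volume one were determined by Cattani et al.\ \cite[Proposition~2.7]{CCDDS} when all polytopes are full-dimensional, and by Esterov and Gusev \cite{EG} in general. The proof in \cite{EG} combines the Aleksandrov--Fenchel inequality and mixed fiber bodies in an induction over four parameters. We know of no earlier proof of Nill's theorem, in its full generality, that does without this classification.

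Our individual tools are not new. Proposition~\ref{formula} below is \cite[Corollary~3.2]{Nill}, where it gives the easy half of the theorem. We include a proof, which like Nill's is based on reciprocity. The idea of pulling hollowness back along a projection also occurs in \cite{Nill}, where the projection is supplied by the classification. Lemma~\ref{projection} combines special cases of Minkowski's positivity criterion and of the projection formula \cite[Theorems~5.1.8 and~5.3.1]{Sch}, and we prove these cases directly. Shrinking members of a family of mixed volume one to lattice segments is a device used in \cite{EG}, and more recently by Knupfer and Nill \cite[proof of Proposition~2.15]{KN}.

What we add is the observation that no structure theory is needed to put these tools together. A subsum that omits $P_j$ is handled by projecting along a segment in $P_j$, and the one remaining subsum is then determined by counting. We neither use nor reprove the classification.

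\subsection{Structure of the paper}
Section~\ref{results} states the theorem and its two ingredients. All three are proved in Section~\ref{proofs}.

\section{Results on mixed degree zero}\label{results}

\subsection{The characterization}
We state \cite[Theorem~2.2]{Nill} in a form that does not assume properness, since this is convenient for the induction.

\begin{theorem}[Nill '17]\label{main}
For lattice polytopes $P_1,\ldots,P_n \subset \R^n$ of arbitrary dimensions, the following are equivalent:
\begin{enumerate}
\item $P_I$ is hollow for every $\emptyset \ne I \subseteq [n]$;
\item $\MV(P_1,\ldots,P_n) = 1$.
\end{enumerate}
In particular, a proper family satisfies $\md(P_1,\ldots,P_n) = 0$ if and only if $\MV(P_1,\ldots,P_n) = 1$.
\end{theorem}

\subsection{Two ingredients}
The first ingredient expresses the mixed volume through interior lattice points.

\begin{proposition}\label{formula}
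Any lattice polytopes $P_1,\ldots,P_n \subset \R^n$ satisfy
\begin{equation}\label{count}
\MV(P_1,\ldots,P_n) = 1 + \sum_{\emptyset \ne I \subseteq [n]} (-1)^{|I|+\dim(P_I)}\, |\iZ(P_I)|.
\end{equation}
In particular, their mixed volume is an integer.
\end{proposition}

This gives (1) $\Rightarrow$ (2) at once. The obstacle to the converse is that terms of opposite signs in \eqref{count} might cancel. The second ingredient lets us show by induction that all terms of the sum but one vanish, so that there is nothing left to cancel against.

\begin{lemma}\label{projection}
Let $n \ge 2$, and let $P_1,\ldots,P_n \subset \R^n$ be lattice polytopes of mixed volume one. Then some lattice projection $\pi\colon \R^n \to \R^{n-1}$ satisfies
\[\MV(\pi(P_1),\ldots,\pi(P_{n-1})) = 1.\]
\end{lemma}

\begin{example}
Projections alone cannot account for the full sum $P_{[n]}$. The pair $P_1 = P_2 = \conv(0,e_1,e_2)$ has mixed volume one, and $P_1+P_2$ is hollow. Yet every lattice projection maps $P_1+P_2$ to a lattice interval of length at least two, which is not hollow.
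\end{example}

\section{Proofs}\label{proofs}

\subsection{Counting interior lattice points}
We need two classical theorems.

\begin{theorem}[Bernstein '76, McMullen '77; \cite{Ber,McM}]\label{poly}
For lattice polytopes $P_1,\ldots,P_n \subset \R^n$ there is a polynomial $E(x_1,\ldots,x_n)$ of total degree at most $n$ such that
\[E(k) = |(k_1P_1+\cdots+k_nP_n) \cap \Z^n| \quad\text{for all } k \in \Z_{\ge 0}^n.\]
\end{theorem}

\begin{theorem}[Ehrhart--Macdonald reciprocity; \cite{Mac}]\label{recip}
Let $P \subset \R^n$ be a lattice polytope of any dimension, and let $\ehr_P$ be the polynomial with $\ehr_P(t) = |tP \cap \Z^n|$ for $t \in \Z_{\ge 1}$. Then
\[\ehr_P(-1) = (-1)^{\dim(P)}\,|\iZ(P)|.\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{formula}]
Take $E$ from Theorem~\ref{poly}. For $k \in \Z_{\ge0}^n$ and integers $t \to \infty$, the quotients $E(tk)/t^n$ are Riemann sums converging to $\vol_n(k_1P_1+\cdots+k_nP_n)$. So the degree $n$ part of $E$ is the volume polynomial, and the coefficient of $x_1\cdots x_n$ in $E$ is $\MV(P_1,\ldots,P_n)$.

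Put $e_I := \sum_{i\in I} e_i$. In any polynomial $f(x_1,\ldots,x_n)$ of total degree at most $n$, the coefficient of $x_1\cdots x_n$ equals
\[\sum_{I \subseteq [n]} (-1)^{|I|} f(-e_I).\]
It suffices to check this for monomials. If a monomial does not involve $x_j$, then the terms for $I$ and $I \cup \{j\}$ cancel for each $I \not\ni j$. The only other monomial of degree at most $n$ is $x_1\cdots x_n$, for which the sum is $1$.

Now take $f = E$. We have $E(0) = 1$. For $I \ne \emptyset$ the polynomial $E(te_I)$ is $\ehr_{P_I}(t)$, so Theorem~\ref{recip} gives $E(-e_I) = (-1)^{\dim(P_I)}|\iZ(P_I)|$. This is \eqref{count}.
\end{proof}

\subsection{Projecting along a segment}

\begin{proof}[Proof of Lemma~\ref{projection}]
Translate $P_n$ so that $0$ is one of its vertices. Then $P_n \subseteq \sum_v [0,v]$, where $v$ runs over the vertices of $P_n$. By monotonicity and additivity,
\[1 \le \sum_v \MV(P_1,\ldots,P_{n-1},[0,v]).\]
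Each summand is an integer by Proposition~\ref{formula}, and is at most $1$ because $[0,v] \subseteq P_n$. Hence the summand of some vertex $v$ equals $1$, and necessarily $v \ne 0$. After a change of lattice basis, $v = \ell e_n$ for a positive integer $\ell$.

Let $\pi$ forget the last coordinate. Adding $\lambda_n[0,v]$ to a polytope $K \subset \R^n$ lengthens each of its fibers over $\pi(K)$ by $\ell\lambda_n$, so
\[\vol_n(K + \lambda_n[0,v]) = \vol_n(K) + \ell\lambda_n\,\vol_{n-1}(\pi(K)).\]
Taking $K = \lambda_1P_1+\cdots+\lambda_{n-1}P_{n-1}$ and comparing the coefficients of $\lambda_1\cdots\lambda_n$, we obtain
\[1 = \ell\cdot\MV(\pi(P_1),\ldots,\pi(P_{n-1})).\]
Both factors are integers and $\ell > 0$, so both equal $1$.
\end{proof}

\subsection{Mixed degree zero}

\begin{proof}[Proof of Theorem~\ref{main}]
If (1) holds, then the sum in \eqref{count} vanishes, which gives (2).

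We prove (2) $\Rightarrow$ (1) by induction on $n$. First let $\emptyset \ne I \subsetneq [n]$; for $n = 1$ there is no such set. After renumbering, $I \subseteq [n-1]$. Choose $\pi$ as in Lemma~\ref{projection}. By the induction hypothesis, $\pi(P_I) = \sum_{i\in I}\pi(P_i)$ is hollow. The map $\pi$ sends lattice points to lattice points and, being linear, sends the relative interior of $P_I$ to the relative interior of $\pi(P_I)$. Therefore $P_I$ is hollow.

Only the term $I = [n]$ now remains in the sum in \eqref{count}, and the formula reads
\[1 = 1 \pm |\iZ(P_{[n]})|.\]
So $P_{[n]}$ is hollow as well.
\end{proof}

\end{document}
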